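\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\o{\omega}
\def\s{\sigma}
\def\t{\tau}
\def\th{\theta}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\hW{\widehat W}
\def\brI{\breve I}
\def\fa{\mathfrak a}
\newcommand{\BJ}{\mathbb J}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[]{On the generic Newton strata of a Shimura variety}
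\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At parahoric level, Newton strata other than the $\mu$-ordinary locus may have full dimension. We work under the He--Rapoport axioms. For groups that split over an unramified extension, we show that at Iwahori level every Newton stratum with quasi-split $\s$-centralizer has full dimension. Using a closure property known in Hodge type, we prove a partial converse, find the smallest dense open union of Newton strata at Iwahori level for unramified groups, and deduce the density criterion conjectured by He and Nie. For every group and level, we also determine which unions of Newton strata are unions of EKOR strata.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $Sh_K$ be the special fiber of a Shimura variety with parahoric level $K$. It is a union of Newton strata $S_{K,b}$, indexed by the classes $b\in B(G,\mu)$. At hyperspecial level the $\mu$-ordinary stratum is dense, by Wedhorn \cite{We} in PEL type and Wortmann \cite{Wo} in Hodge type. At Iwahori level this fails. Stamm \cite{St} found supersingular irreducible components in Hilbert modular surfaces, and Hartwig \cite{Ha} determined when the ordinary locus of a Hilbert--Siegel variety is dense.

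He and Nie \cite{HN} treated all parahoric levels under the axioms of \cite{HR}. They proved that the $\mu$-ordinary locus is a union of maximal Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata, and that it is dense exactly when it contains all of them. For quasi-split $G$ they turned this into a condition on Weyl groups. When there is no $\mu$-ordinary class, they conjectured that the maximal Newton stratum is dense if and only if it meets each maximal EKOR stratum.

\subsection{} The classification in \cite{HN} shows that the $\mu$-ordinary locus is seldom dense at Iwahori level, unless $G$ is residually split. We ask what takes its place. Call $b$ \emph{generic at level $K$} if $S_{K,b}$ contains a nonempty open subset of $Sh_K$, that is, if $b$ is the class of the generic point of an irreducible component.

We assume the axioms of \cite{HR} throughout. Some statements also use the following property of the Kottwitz--Rapoport (KR) strata at the Iwahori level $I$.

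\smallskip
(C) \emph{The closure of every irreducible component of a KR stratum of $Sh_I$ meets the minimal KR stratum.}
\smallskip

We regard $\mu$ as a coweight of the reduced root system $\Phi$ attached to the Iwahori--Weyl group. It is minuscule whenever $G$ splits over an unramified extension. Let $\BJ_b$ be the $\s$-centralizer of $b$. Theorems \ref{exist} and \ref{converse}, together with Proposition \ref{geom}, give the following.

\begin{theorem}\label{A}
Let $b\in B(G,\mu)$.

(1) If $\mu$ is minuscule and $\BJ_b$ is quasi-split, then $b$ is generic at Iwahori level.

(2) Assume (C), and let $\mu$ be arbitrary. If $b$ is generic at some parahoric level, then every simple factor of $\BJ_b^{\ad}$ on which $\mu$ is not central is quasi-split.
\end{theorem}

Here $G$ need not be quasi-split. If $\mu$ is minuscule and is central on no simple factor of $\BJ_b^\ad$, the two parts combine into a necessary and sufficient condition.

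Let $U\subset B(G,\mu)$ be an upper set, which means that $b\in U$ and $b\le b'$ imply $b'\in U$. Then $Sh_K^U=\bigcup_{b\in U}S_{K,b}$ is open. In \S\ref{sec-density} we prove

\begin{theorem}\label{B}
Assume (C).

(1) For any $G$ and $K$, the set $Sh_K^U$ is dense if and only if it meets every maximal EKOR stratum. In particular, the conjecture of He and Nie holds.

(2) Suppose that $G$ is quasi-split and that, on each irreducible component of $\Phi$, $\mu$ is a multiple of a minuscule coweight. Then there is an explicit class $b_\flat\in B(G,\mu)$ such that
\[ Sh_K^U\text{ is dense for all }K\iff Sh_I^U\text{ is dense}\iff b_\flat\in U.\]
\end{theorem}

Thus every point, at every level, deforms to a point of class at least $b_\flat$, and this bound is sharp. Part (2) applies to all unramified groups, and to all quasi-split groups with simple factors of type $B$ or $C$. For a Hilbert--Siegel variety, at a prime of ramification index $r$ and residue degree $f$, the slopes of $b_\flat$ are $\lfloor f/2\rfloor/(rf)$ and $1-\lfloor f/2\rfloor/(rf)$. This explains both Hartwig's criterion and Stamm's components.

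\subsection{} We also extend the first theorem of \cite{HN} to all Newton strata. Write $\mu^\diamond-\nu_b$ in terms of simple coroots, and let $D(b)$ be the set of simple roots whose coroots occur. We call $D(b)$ the \emph{Hodge--Newton type} of $b$. It is empty exactly when $b$ is $\mu$-ordinary. Theorem \ref{union} contains

\begin{theorem}\label{Cthm}
Let $G$ and $K$ be arbitrary. A union of Newton strata is a union of EKOR strata if and only if its index set is a union of fibers of $b\mapsto D(b)$.
\end{theorem}

From this we obtain a numerical criterion, independent of $K$, for a single Newton stratum to be a union of EKOR strata.

\subsection{} Let us indicate the closest earlier work. For basic $b$, the group-theoretic form of Theorem \ref{A} is due to G\"ortz, He and Rapoport \cite[\S12]{GHR}. Formulas for the generic class of a given Iwahori double coset are due to Viehmann, Mili\'cevi\'c, He and Schremmer; see \cite{He21} and \cite{Sc}. Our problem is the inverse one: to find a double coset with a prescribed generic class. We solve it with folded galleries and a fixed point of an order-preserving map on alcoves. The fixed point argument is modeled on Loynes' construction of stationary queues \cite{Lo}.

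The ``if'' part of Theorem \ref{Cthm} is an expected form of the Hodge--Newton decomposition; compare \cite{NG}, \cite{GHN} and the faces of the admissible set in \cite{Yu}. The point of the theorem is the ``only if'' part. The case in which all Newton strata are unions of EKOR strata is classified in \cite{GHN}.

For Kisin--Pappas models of Hodge type with connected parahoric level, the axioms are verified in \cite{Zh} and \cite{GLX}. Property (C) is due to G\"ortz and Yu \cite{GY} in the Siegel case and was conjectured in Hodge type by van Hoften \cite{vH}. Mao \cite{Ma} proved it for these models when the global adjoint group is $\BQ$-simple or has no factor $PGL_2$. In those cases our results are unconditional. Theorem \ref{B}\,(1) is a short deduction from (C), and we do not derive it from the axioms alone.

\subsection{} We do not list all generic classes in every case. At Iwahori level and for minuscule $\mu$, Theorem \ref{A} leaves open the classes for which $\BJ_b^\ad$ has factors that are not quasi-split and $\mu$ is central on all of them. Example \ref{gap} shows that both answers occur there.

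\section{Preliminary}

\subsection{}\label{setup} Let $G$ be the group over $\BQ_p$ given by the Shimura datum, $\s$ the Frobenius of $\breve\BQ_p$, and $\tW$ the Iwahori--Weyl group. Let $V$ be the apartment of $G^\ad$ over $\breve \BQ_p$ and $\fa$ the $\s$-stable alcove corresponding to $I\subset K$. We take a special vertex of $\fa$ as the origin. The walls are then the zero sets of the affine roots $a=\a+k$, where $k\in\BZ$ and $\a$ runs over a reduced root system $\Phi$. We call $\a$ the vector part of $a$, and write $s_a$ for the reflection. The dominant chamber is the one containing $\fa$.

Let $\Delta$, $\rho$, $Q^\vee$, $P^\vee$ and $W_0$ be the simple roots, the half sum of the positive roots, the coroot lattice, the coweight lattice and the Weyl group of $\Phi$. Put $W_a=Q^\vee\rtimes W_0$. For $v,v'\in V$ we write $v\le v'$ if $v'-v$ is a nonnegative combination of simple coroots. The dominant $W_0$-conjugate of a point or an alcove $X$ is denoted by $X_\dom$.

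The Frobenius acts on $V$ by an element of $(P^\vee\rtimes W_0)\s_0$, where $\s_0$ is a diagram automorphism of $\Phi$. Let $v^\diamond$ be the $\s_0$-average of $v$. Put $\hW=P^\vee\rtimes(W_0\rtimes\<\s_0\>)$, and write $\bar g$ for the linear part of $g\in\hW$. The map $\tW\to\hW$ is injective on each $W_a$-coset, and we omit it from the notation. The barycenter $e$ of $\fa$ is fixed by the stabilizer of $\fa$ in $\hW$, in particular by $\s$. We fix an inner product $(\ ,\ )$ invariant under $W_0$ and $\s_0$. We also use the norm
\[ \|v\|=\sum_{\a>0}|\<v,\a\>|=\<v_\dom,2\rho\>.\]

The Shimura datum gives a dominant element $\mu\in P^\vee$. It is called minuscule if $\<\mu,\a\>\le1$ for all roots $\a$. The set $\Adm(\mu)$ consists of the $x\in\tW$ with $x\le t^{\mu'}$ for some $\mu'\in W_0\mu$. Let ${}^K\tW$ be the set of minimal representatives of $W_K\backslash\tW$, and put ${}^K\!\Adm(\mu)=\Adm(\mu)\cap{}^K\tW$.

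\subsection{}\label{facts} For $\th\in\hW$ put $\nu(\th)=\lim\th^n(e)/n$. This is the orthogonal projection of $\th e-e$ to the fixed space of $\bar\th$. For $x\in\tW$ put $\nu_x=\nu(x\s)$, and let $[x]$ be the $\s$-conjugacy class of a representative $\dot x$. The Newton point of $b=[x]$, projected to $V$, is $\nu_b=(\nu_x)_\dom$. The map $b\mapsto\nu_b$ embeds the poset $B(G,\mu)$ in $\{v\le\mu^\diamond\}$. An element $w$ is \emph{straight} if $\ell(w)=\|\nu_w\|$. Let $B(G)_x$ be the set of classes that meet $\brI\dot x\brI$. We use the following results.

\begin{itemize}
\item[(F1)] If $w$ is straight, then $B(G)_w=\{[w]\}$. Every class in $B(G)_x$ is the class of a straight element $w\le x$. The sets $B(G)_x$ and $\{[y];\,y\le x\}$ have a common largest element $b_x$. See \cite{He14}, \cite[\S2]{He16} and \cite[\S2]{He21}.

\item[(F2)] If $x\in\Adm(\mu)$, then $B(G)_x\subset B(G,\mu)$. Every class in $B(G,\mu)$ is the class of a straight element of ${}^K\!\Adm(\mu)$. Moreover $W_K\Adm(\mu)W_K\cap{}^K\tW={}^K\!\Adm(\mu)$. See \cite{He16} and \cite[Theorems 6.17, 6.18]{HR}.

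\item[(F3)] The Demazure product $x*\s(x)*\cdots*\s^{n-1}(x)$ has length $n\|\nu_{b_x}\|+o(n)$ \cite[Theorem 0.1, Lemma 3.1]{He21}. Hence, uniformly in $y_1,\dots,y_n\le x$,
\[ \|y_1\s y_2\s\cdots y_n\s(e)\|\le n\|\nu_{b_x}\|+o(n).\]

\item[(F4)] Let $x\in\Adm(\mu)$. For $v\in\fa$, the vector $xv-v$ lies in the convex hull of $W_0\mu$ \cite{KR}. If $u\in W_0$, and every affine root that is negative on $\fa$ and positive on $x\fa$ has vector part in $u\Phi^+$, then $x\le t^{u\mu}$ \cite[Corollary 4.4]{HH}.

\item[(F5)] For a $\s_0$-orbit $O\subset\Delta$, let $\o_O$ be the sum of the corresponding fundamental weights. Let $\epsilon_O\in(0,1]$ be congruent to $-\<\s(0),\o_O\>$ modulo $\BZ$. A dominant $\s_0$-invariant $v\le\mu^\diamond$ is the Newton point of a class in $B(G,\mu)$ if and only if $\<\mu^\diamond-v,\o_O\>\in\epsilon_O+\BZ$ for every $O$ on which $v$ does not vanish \cite[\S2]{HN2}.
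\end{itemize}

\subsection{}\label{strata} The strata $EKOR_{K,x}$ of the geometric special fiber $Sh_K$ are indexed by $x\in{}^K\!\Adm(\mu)$. At Iwahori level they are the KR strata. By \cite[\S\S4, 6]{HR}, $EKOR_{K,x}$ is the image of $EKOR_{I,x}$, and it meets $S_{K,b}$ if and only if $b\in B(G)_x$. By \cite[Proposition 2.1]{HN}, the maximal strata are those with $x=t^{\mu'}\in{}^K\tW$ and $\mu'\in W_0\mu$. Each of them is open, and their union is dense.

\subsection{}\label{Jb} Let $w$ be straight. Put $b=[w]$, $\nu=\nu_w$ and $\th=w\s$. We recall a well-known property.

\begin{lemma}\label{straight}
If $\a+k$ is negative on $\fa$ and positive on $w\fa$, then $\<\nu,\a\>>0$.
\end{lemma}

\begin{proof}
For alcoves $A,B$ put $d(A,B)=\sum_{\<\nu,\a\>>0}(\lfloor\a(B)\rfloor-\lfloor\a(A)\rfloor)$. This function is additive and $\th$-invariant. Choose $n$ with $\th^n=t^{n\nu}$. Then $d(\fa,w\fa)=d(\fa,\th^n\fa)/n=\|\nu\|=\ell(w)$. So each of the $\ell(w)$ walls between $\fa$ and $w\fa$ contributes $+1$ to the sum.
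\end{proof}

Let $\Phi_\nu$ be the set of roots vanishing on $\nu$. By the lemma, $\th$ stabilizes the alcove of $\Phi_\nu$ that contains $\fa$. The group $\BJ_b$ is the centralizer of $\nu$, with Frobenius $\mathrm{Ad}(\dot w)\circ\s$. The simple factors of $\BJ_b^\ad$ therefore correspond to the $\bar\th$-orbits of irreducible components of $\Phi_\nu$. If $\Psi$ is the union of such an orbit, the apartment of the factor is $V_\Psi=V/\Psi^\perp$. A point of $V_\Psi$ is special if all roots of $\Psi$ are integral on it. By Bruhat--Tits theory, the factor is quasi-split if and only if $\th$ fixes a special vertex of its alcove. This closed alcove is a fundamental domain for the affine Weyl group of $\Psi$. So it is enough that $m\th$ fix a special point, for some $m$ in that group.

After conjugating $\nu$ to $\nu_b$, the factors correspond to the $\s_0$-orbits of connected components of $\{\a\in\Delta;\,\<\nu_b,\a\>=0\}$. We say that $\mu$ is \emph{central} on a factor if it vanishes on all the corresponding simple roots.

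\section{Newton strata and unions of EKOR strata}

\subsection{} For $b\in B(G,\mu)$ put $c_O(b)=\<\mu^\diamond-\nu_b,\o_O\>\ge0$. Then $D(b)$ is the union of the orbits $O$ with $c_O(b)>0$. Given a linear form $\chi$ on $V$, we call a wall \emph{$\chi$-neutral} if its reflection preserves $\chi$.

\begin{proposition}\label{constant}
For $x\in\Adm(\mu)$, all classes in $B(G)_x$ have the same Hodge--Newton type.
\end{proposition}

\begin{proof}
Fix $O$ and put $m=\<\mu,\o_O\>$. By (F4), $\<yv-v,\chi\>\le m$ for all $y\in\Adm(\mu)$, $v\in\fa$ and $\chi\in W_0\o_O$. Call $y$ \emph{$\chi$-extremal} if equality holds at $v=e$. In that case this affine function of $v$ is constant, so $\bar y$ fixes $\chi$. We claim:

(a) Let $y$ be $\chi$-extremal, and let $a=\a+k$ satisfy $\<\a^\vee,\chi\>>0$ and $s_ay\in\Adm(\mu)$. Then $a(e)<0<a(ye)$.

Indeed,
\begin{align*}
m&\ge\<s_aye-e,\chi\>=m-a(ye)\<\a^\vee,\chi\>,\\
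m&\ge\<s_aye-e,s_\a\chi\>=\<ye-s_ae,\chi\>=m+a(e)\<\a^\vee,\chi\>.
\end{align*}
There are two consequences. First, if $y<s_ay\in\Adm(\mu)$, then the wall of $a$ is $\chi$-neutral. Hence every admissible element above $y$ is $\chi$-extremal. Second, a minimal gallery from $\fa$ to $y\fa$ is \emph{ascending}: the value of $\chi$ at the barycenters of its alcoves never decreases.

Suppose that $c_O(b)=0$ for one $b\in B(G)_x$. Choose a straight $w\le x$ with $[w]=b$, and $\chi\in W_0\o_O$ with $\<\nu_w,\chi\>=m$. Let $\Xi\subset W_0\o_O$ be the orbit of $\chi$ under $\bar w\bar\s$. Since $\nu_w$ is the $\bar w\bar\s$-average of $we-e$, the element $w$ is $\chi'$-extremal for every $\chi'\in\Xi$. The same is then true of $x$. Both $\bar w$ and $\bar x$ fix $\Xi$ pointwise, so $\bar x\bar\s$ permutes $\Xi$. Take a minimal gallery from $\fa$ to $x\fa$, and concatenate its images under $(x\s)^j$ for $0\le j<n$. We get an ascending gallery along which $\chi$ increases by $nm$.

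Let $g\in\brI\dot x\brI$ have class $b'$, and define $z_n$ by $g\s(g)\cdots\s^{n-1}(g)\in\brI\dot z_n\brI$. By the multiplication rule for Iwahori double cosets, $z_n\fa$ is the end of a gallery obtained from the above one by successive foldings. Each folding takes place at a wall that separates the current alcove from $\fa$, and so has already been crossed. An ascending gallery can cross a wall twice only if the wall is $\chi$-neutral. Folding at such a wall does not change the values of $\chi$. By induction, all foldings are at $\chi$-neutral walls, and $\<z_ne-e,\chi\>=nm$.

Now $(z_ne-e)_\dom$ is the vector distance from $e$ to $(g\s)^ne$ in the building. It changes by a bounded amount when $g$ is replaced by a $\s$-conjugate, for instance by a representative of an element of $\tW$. Hence $(z_ne-e)_\dom/n$ tends to $\nu_{b'}$. This gives $\<\nu_{b'},\o_O\>\ge m$, so $c_O(b')=0$.
\end{proof}

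\subsection{} Call $b$ \emph{flat} if $\nu_b$ vanishes on $D(b)$. For $GL_n$, this says that all break points of the Newton polygon lie on the Hodge polygon. A flat class is determined by its type, since $\nu_b$ is then the orthogonal projection of $\mu^\diamond$ to $D(b)^\perp$.

\begin{proposition}\label{link}
If $b\in B(G,\mu)$ is not flat, then there is $x\in{}^K\!\Adm(\mu)$ with $b_x=b$ and $[x]<b$.
\end{proposition}

\begin{proof}
Let $w\in{}^K\!\Adm(\mu)$ be straight of class $b$. Put $\nu=\nu_w$ and $\th=w\s$. Let $\Delta_K$ be the set of simple affine roots of $W_K$. By the lifting property, an element that covers $w$ in the Bruhat order lies in ${}^K\tW$ unless it equals $s_aw$ with $a\in\Delta_K$. We first show:

(a) There is $x=s_aw\in{}^K\!\Adm(\mu)$ covering $w$, with $a=\a+k$ and $\<\nu,\a\>\ne0$.

\emph{Case 1: the vector part of some $a_0\in\Delta_K$ is negative on $\nu$.} Put $a_j=a_0\circ\th^{-j}$. The vector parts of all $a_j$ are negative on $\nu$. There are infinitely many distinct $a_j$ with $j\ge 0$, since $\th^n=t^{n\nu}$ for some $n>0$. So there is $j$ with $a_j\in\Delta_K$ and $a=a_{j+1}\notin\Delta_K$. We have $a(we)=a_j(e)>0$, and Lemma \ref{straight} gives $a(e)>0$. Thus $x=s_aw=w\s(s_{a_j})$ covers $w$ and lies in ${}^K\tW$. It is admissible by (F2).

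\emph{Case 2: the vector parts of all roots in $\Delta_K$ are nonnegative on $\nu$.} Write $\nu=u\nu_b$ with $u\in W_0$. By Lemma \ref{straight} and (F4), $w\le t^{u\mu}$. Since $b$ is not flat,
\begin{equation}\label{gain}
(t^{u\mu}e-we,\nu)=(\mu^\diamond-\nu_b,\nu_b)>0.
\end{equation}
Order the positive affine roots $a=\a+k$ by increasing value of $\<\nu,\a\>/a(e)$. This is a ratio of linear forms in $a$, so breaking ties lexicographically gives a reflection order. For any reflection order, each Bruhat interval has a saturated chain with increasing labels \cite[\S\S2, 4]{Dy}. So there is a saturated chain $w=z_0<\dots<z_r=t^{u\mu}$ with $z_j=s_{a_j}z_{j-1}$, where $a_1,\dots,a_r$ are positive and increasing. Let $\a_j$ be the vector part of $a_j$. Then $z_je-z_{j-1}e$ is a negative multiple of $\a_j^\vee$. By \eqref{gain}, some $\<\nu,\a_j\>$ is negative. Hence $\<\nu,\a_1\><0$, and in particular $a_1\notin\Delta_K$. We take $x=z_1$. This proves (a).

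Suppose that $\bar x\bar\s=s_\a\bar\th$ fixes $v$. Then $(\bar\th-1)v=-\<v,\a\>\a^\vee$. The left side is orthogonal to $\nu$, while $\a^\vee$ is not. So the fixed space of $\bar x\bar\s$ is the intersection of $\ker\a$ with the fixed space of $\bar\th$. As $xe-we$ is a multiple of $\a^\vee$, the vector $\nu_x$ is the projection of $\nu$ to this intersection. Therefore $(\nu_x,\nu_x)<(\nu,\nu)$, which rules out $[x]\ge b$.

By (F1), $b_x\ge b$, and $b_x=[w']$ for a straight $w'\le x$. We have just seen that $w'\ne x$. So $\|\nu_{b_x}\|=\ell(w')\le\ell(w)=\|\nu_b\|$. It follows that $b_x=b$ and $[x]<b$.
\end{proof}

\begin{theorem}\label{union}
(1) A union of Newton strata of $Sh_K$ is a union of EKOR strata if and only if its index set is a union of fibers of $b\mapsto D(b)$.

(2) The stratum $S_{K,b}$ is a union of EKOR strata if and only if $b$ is flat and $c_O(b)\le\epsilon_O$ for all $O$.
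\end{theorem}

\begin{proof}
(1) Sufficiency follows from Proposition \ref{constant} and \S\ref{strata}. Conversely, let $Y$ be a union of strata of both kinds. If $b$ is not flat, Proposition \ref{link} gives $b'<b$ such that $S_{K,b}$ and $S_{K,b'}$ meet a common EKOR stratum. Then $D(b')=D(b)$, and $Y$ contains both Newton strata or neither. Repeating this, we reach the unique flat class of type $D(b)$. So whether $S_{K,b}\subset Y$ depends only on $D(b)$.

(2) By (1), we must decide when $b$ is the only class of type $D=D(b)$. We have seen that the flat class is the least class of its type. So we may assume that $b$ is flat.

Let $b'>b$ have type $D$. Then $\nu_{b'}$ is positive on some orbit $O\subset D$, so $c_O(b')\ge\epsilon_O$ by (F5). The vector $\nu_{b'}-\nu_b\ge0$ is positive on $O$, so it involves the coroots of $O$. Hence $c_O(b)>c_O(b')\ge\epsilon_O$.

Conversely, suppose that $c_O(b)>\epsilon_O$. Let $\zeta$ be the vector in the span of the coroots of $D$ that takes the value $1$ on $O$ and $0$ on $D-O$. Choose $t>0$ such that $v=\nu_b+t\zeta$ satisfies $\<\mu^\diamond-v,\o_O\>=\epsilon_O$. Write $\mu^\diamond-v=\sum_{\a\in D}d_\a\a^\vee$. Then $d_\a>0$ for $\a\in O$. If $D'$ is a connected component of $D-O$ and $\b\in D'$, then
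\[ \sum_{\a\in D'}d_\a\<\a^\vee,\b\>=\<\mu^\diamond,\b\>-\sum_{\a\in O}d_\a\<\a^\vee,\b\>\ge0.\]
These numbers are not all zero. Otherwise $D'$ would be a component of $D$ on which $\mu^\diamond-\nu_b$ vanishes, and its coroots could not occur in $\mu^\diamond-\nu_b$. The inverse Cartan matrix of $D'$ has positive entries, so $d_\a>0$ on $D'$. Thus $d_\a>0$ on all of $D$.

For $\b\notin D$, it follows that $\<v,\b\>=\<\mu^\diamond,\b\>-\sum d_\a\<\a^\vee,\b\>$ is nonnegative, and is zero exactly when $\<\nu_b,\b\>$ is. By (F5), applied to $\nu_b$ and then to $v$, the vector $v$ is the Newton point of a second class of type $D$.
\end{proof}

For the $\mu$-ordinary class, the condition in (2) is automatic. For the basic class, it is the condition that $\mu$ be minute in the sense of \cite{GHN}.

\section{Generic classes of the maximal EKOR strata}

This section is group-theoretic, and $(G,\mu)$ need not arise from a Shimura datum.

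\subsection{} We use a parabolic version of Lusztig's generic order \cite{Lu}, together with folded galleries as in \cite{GHKR}. Fix a linear form $\chi$ on $V$, and put $h(g)=\<ge,\chi\>$ for $g\in\hW$. Let $\preceq$ be the preorder generated by the relations $g\preceq s_ag$ with $h(g)\le h(s_ag)$. Let $W_\chi\subset W_a$ be generated by the reflections in the $\chi$-neutral walls. If $g\preceq g'$ and $h(g)=h(g')$, then $g'\in W_\chi g$.

Let $x=s_1\cdots s_l\t$ be a reduced expression in $\hW$, with $\t\fa=\fa$. For $g\in\hW$ put $g^{(0)}=g$ and
\[ g^{(j)}=\begin{cases}g^{(j-1)}s_j,&\text{if }h(g^{(j-1)}s_j)\ge h(g^{(j-1)}),\\ g^{(j-1)},&\text{otherwise.}\end{cases}\]
We define $g\star x=g^{(l)}\t$, the reduced expression being understood. Then $g\star x=gy$ for some $y\le x$. Both $\preceq$ and $\star$ are compatible with left multiplication by elements whose linear part fixes $\chi$. The preorder is also preserved by right multiplication by the stabilizer of $\fa$.

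\begin{lemma}\label{fold}
(1) If $g'\preceq g$ and $y\le x$, then $g'y\preceq g\star x$. In particular $g'\star x\preceq g\star x$.

(2) Let $a=\a+k$ be negative on $(g\star x)x\i\fa$ and positive on $(g\star x)\fa$. Then $\<\a^\vee,\chi\>\ge0$. If equality holds, then $s_a(g\star x)=gy$ for some $y\le x$.
\end{lemma}

\begin{proof}
We may assume that $\t=1$.

(1) By the subword property, it suffices to treat a simple reflection $x=s$. Since $g,gs\preceq g\star s$, it suffices to prove $g'\star s\preceq g\star s$ for a generating relation $g'\preceq g=s_ag'$. This is clear if $g=g's$. Otherwise $g'\fa$ and $g's\fa$ lie on the same side of the wall of $a$. Then $g's\preceq gs$, and the claim follows.

(2) We use induction on $l$. Write $x=x's$ with $s=s_l$. Put $g'=g\star x'$ and $X=g'(x')\i\fa$. Let $a_0=\a_0+k_0$ be the affine root that is positive on $g'\fa$ and negative on $g's\fa$. As $x's>x'$, it is positive on $X$.

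Suppose that $g\star x=g's$. Then $(g\star x)x\i\fa=X$. If $a=-a_0$, then $\<\a^\vee,\chi\>\ge0$ by the definition of $\star$, and $s_a(g\star x)=g'$. Otherwise $a$ is positive on $g'\fa$. We then apply the induction hypothesis and multiply by $s$ on the right.

Suppose that $g\star x=g'$. Then $\<\a_0^\vee,\chi\>>0$ and $(g\star x)x\i\fa=s_{a_0}X$. We may assume that $a\ne a_0$. Then $a$ is positive on $g's\fa=s_{a_0}g'\fa$. So $a'=a\circ s_{a_0}$ is negative on $X$ and positive on $g'\fa$. By induction, its vector part $\a'$ satisfies $\<\a'^\vee,\chi\>\ge0$. We have
\[ a=a'+\<\a_0^\vee,\a\>a_0,\qquad \a^\vee=\a'^\vee+\<\a^\vee,\a_0\>\a_0^\vee.\]
If $\<\a^\vee,\a_0\>>0$, the second equality gives $\<\a^\vee,\chi\>>0$. Otherwise the first shows that $a$ is negative on $X$, and the induction hypothesis applies to $a$ itself.
\end{proof}

The next statement is a variant of the formulas in \cite{He21} and \cite{Sc}.

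\begin{lemma}\label{limit}
Let $\chi=2\rho$, $x\in\tW$ and $g_0\in\hW$. Define $g_{n+1}=(g_n\star x)\s$. Then $g_n(e)/n$ tends to $\nu_{b_x}$.
\end{lemma}

\begin{proof}
For this $\chi$, the relation $g\preceq g'$ implies $ge\le g'e$. Choose $w\le x$ with $[w]=b_x$. Any element of $\hW$ can be lowered by an affine reflection with prescribed linear part $s_\a$. So there is $g\preceq g_0$ with $\bar g\nu_w=\nu_{b_x}$. By Lemma \ref{fold}\,(1), $g(w\s)^n\preceq g_n$. Thus $g_n(e)/n$ is bounded below, for the order $\le$, by a sequence tending to $\nu_{b_x}$. By (F3), $\<g_n(e)/n,2\rho\>\le\<\nu_{b_x},2\rho\>+o(1)$. The two bounds give the limit.
\end{proof}

\subsection{} To prescribe $b_x$, we look for an alcove that the folding moves in a prescribed way.

\begin{proposition}\label{fixed}
Let $\g\in P^\vee$ satisfy $\g^\diamond\le0$, and $\<\g,\a\>\ge-1$ for all $\a>0$. Then there is a dominant alcove $A$ with $(\g+\s_0A)_\dom=A$.
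\end{proposition}

\begin{proof}
Put $F(A)=(\g+\s_0A)_\dom$. We give the set of alcoves the Bruhat order based at $\fa$. The dominant alcoves correspond to the minimal representatives of $W_0\backslash W_a$. The map $A\mapsto A_\dom$ preserves the order, and comparable dominant alcoves are joined by a saturated chain of dominant alcoves \cite[\S2.5]{BB}.

(a) The map $F$ preserves the order on dominant alcoves.

Let $B$ cover $A$. Then $B$ is the reflection of $A$ in a wall $\a=k$, where $\a>0$, $k\ge1$, and $\a<k$ on $A$. So $\g+\s_0B$ is the reflection of $\g+\s_0A$ in the wall $\s_0\a=k'$, where $k'=k+\<\g,\s_0\a\>\ge0$. If $k'=0$, then $F(A)=F(B)$. If $k'\ge1$, then $\fa$ and $\g+\s_0A$ lie on the same side of this wall. Hence $\g+\s_0A<\g+\s_0B$ and $F(A)\le F(B)$.

(b) The alcoves $F^n(\fa)$ stay in a bounded set.

Choose $R\in V$ with $(1-\s_0)R=\g-\g^\diamond$. After adding a large multiple of the sum of the positive coroots, we may assume that $e\le R$ and that $\<R,\a\>\ge2$ for all $\a\in\Delta$. We have $\g+\s_0R=R+\g^\diamond\le R$. Let $\mathcal X$ be the set of $v\le R$ such that $\<v,\b\>>-1$ for all $\b>0$. If $p\le R$ is strictly dominant, then $\g+\s_0p\in\mathcal X$.

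Let $v\in\mathcal X$ and $\a\in\Delta$ with $\<v,\a\><0$. If $d$ is the coefficient of $\a^\vee$ in $R-v$, then $2d\ge\<R-v,\a\>>2$. Since $|\<v,\a\>|<1$, we get $s_\a v\le R$. As $s_\a$ permutes the positive roots other than $\a$, we have $s_\a v\in\mathcal X$. Repeating this step gives $v_\dom\le R$ for all $v\in\mathcal X$.

By induction, the barycenter of $F^n(\fa)$ is dominant and $\le R$. Such points form a bounded set, which proves (b).

Since $\fa$ is the least alcove, (a) gives $\fa\le F(\fa)\le F^2(\fa)\le\cdots$. By (b), this sequence is eventually constant.
\end{proof}

\begin{proposition}\label{construct}
Let $\l\in P^\vee$ be dominant, and suppose that

(i) $\<\mu-\l,\a\>\le1$ for all $\a>0$;

(ii) $\l^\diamond\le\mu^\diamond$;

(iii) $\l\in\mu+\s(0)+Q^\vee+(1-\s_0)P^\vee$.

\noindent Then there is $\mu'\in W_0\mu$ such that $x=t^{\mu'}$ satisfies $\nu_{b_x}=\l^\diamond$.
\end{proposition}

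\begin{proof}
Apply Proposition \ref{fixed} to $\g=\l-\mu$. We get a dominant alcove $A$ and $u\in W_0$ such that $ut^\g\s_0$ stabilizes $A$. By (iii), there is $\eta\in P^\vee$ with $\g-(1-\s_0)\eta\in\s(0)+Q^\vee$. Choose $g\in W_at^\eta$ with $g\fa=A$. The element $g\i ut^\g\s_0g$ stabilizes $\fa$ and lies in $W_at^{\s(0)}\s_0=W_a\s$. So it equals $\s$, that is,
\begin{equation}\label{frame}
u\i g\s=t^\g\s_0g.
\end{equation}
Put $\mu'=\bar g\i u\mu$, and let $x=t^{\mu'}=s_1\cdots s_l\t$ be a reduced expression. Then $u\i gx=t^\mu u\i g$. Put $k_j=u\i gs_1\cdots s_j$. The alcoves $k_j\fa$ form a minimal gallery from $\g+\s_0A$ to its translate $\l+\s_0A$ by $\mu$. Since $\mu$ is dominant, each step crosses a wall $\a=k$, with $\a>0$, in the direction of increasing $\a$. By (i), $\a>-1$ on the first alcove, so $k\ge0$.

Take $\chi=2\rho$. We claim that $g^{(j)}\in W_0k_j$ and that $g^{(j)}\fa$ is dominant. This holds for $j=0$. Assume it for $j-1$, and let $H$ be the wall between $g^{(j-1)}\fa$ and $g^{(j-1)}s_j\fa$. It is a $W_0$-conjugate of the wall $\a=k$ crossed at the $j$-th step.

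If $k=0$, then $H$ contains the origin. Crossing $H$ from a dominant alcove lowers $h$. So $g^{(j)}=g^{(j-1)}\in W_0k_{j-1}=W_0k_j$.

If $k\ge1$, then the origin lies strictly on the same side of $H$ as $g^{(j-1)}\fa$. So $g^{(j-1)}s_j\fa$ is dominant too, and $H$ has an equation $\b=k$ with $\b>0$, crossed in the direction of increasing $\b$. So $g^{(j)}=g^{(j-1)}s_j\in W_0k_j$. This proves the claim.

The last alcove $\l+\s_0A$ is dominant, so $g^{(l)}=k_l$. By \eqref{frame},
\[ (g\star x)\s=u\i gx\s=t^\mu u\i g\s=t^\l\s_0g.\]
The linear part of $t^\l\s_0$ fixes $2\rho$. Hence the sequence of Lemma \ref{limit} starting at $g$ is $g_n=(t^\l\s_0)^ng$, and $\nu_{b_x}=\l^\diamond$.
\end{proof}

\begin{theorem}\label{exist}
Suppose that $\mu$ is minuscule. If $b\in B(G,\mu)$ and $\BJ_b$ is quasi-split, then $b=b_{t^{\mu'}}$ for some $\mu'\in W_0\mu$.
\end{theorem}

\begin{proof}
Let $w\in\Adm(\mu)$ be straight of class $b$, and use the notation of \S\ref{Jb}. Then $\th$ stabilizes an alcove of $\Phi_\nu$ and fixes a special vertex of it. So $\bar\th$ stabilizes a Weyl chamber of $\Phi_\nu$. Since $\bar\th$ also fixes $\nu$, it stabilizes a Weyl chamber of $\Phi$ whose closure contains $\nu$. Conjugating by $W_0$, we bring $\th$ to the form $t^{\l_1}\s_0$ with $\l_1^\diamond=\nu_b$. As $\th\in W_at^\mu\s$, we have $\l_1\in\mu+\s(0)+Q^\vee$.

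The automorphism $\s_0$ permutes the fundamental coweights, and $\l_1^\diamond$ is dominant. So $\l_1$ is congruent modulo $(1-\s_0)P^\vee$ to a dominant coweight $\l$: on each orbit of fundamental coweights, move all coefficients to one member. Conditions (ii) and (iii) of Proposition \ref{construct} hold for $\l$. Condition (i) holds because $\mu$ is minuscule.
\end{proof}

\subsection{} We now prove the necessary condition. Here $\mu$ is arbitrary.

\begin{theorem}\label{converse}
Let $x=t^{\mu'}$ with $\mu'\in W_0\mu$, and put $b=b_x$. Then every simple factor of $\BJ_b^\ad$ on which $\mu$ is not central is quasi-split. Moreover, $\<\mu,\a\>\le1$ for every root $\a$ vanishing on $\nu_b$.
\end{theorem}

\begin{proof}
Let $w\le x$ be straight of class $b$. Put $\nu=\nu_w$ and $\th=w\s$. Let $\chi$ be the sum of the roots that are positive on $\nu$. Then $\bar\th$ fixes $\chi$, and $\<\a^\vee,\chi\>$ has the same sign as $\<\nu,\a\>$. In particular, $W_\chi$ is the affine Weyl group of $\Phi_\nu$, and $\th$ normalizes it. We have $\<\nu,\chi\>=\|\nu\|$ and
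\begin{equation}\label{norm}
\|v\|\ge\<v,\chi\>+\tfrac12\sum_{\a\in\Phi_\nu}|\<v,\a\>|\qquad(v\in V).
\end{equation}

(a) There is $g\in W_a$ such that $\th'=(g\star x)\s g\i$ lies in $W_\chi\th$.

Define $g_n\in W_a$ by $g_0=1$ and $g_{n+1}=\th\i(g_n\star x)\s$. Since $w\le x$, Lemma \ref{fold}\,(1) gives $g_0\preceq g_1$, and then $g_n\preceq g_{n+1}$ for all $n$. We have $\th^ng_n=y_1\s\cdots y_n\s$ with all $y_j\le x$, and $h(\th^ng_n)=h(g_n)+n\|\nu\|$. By (F3) and \eqref{norm}, $h(g_n)=o(n)$. The values of $h$ are rational with bounded denominators. So $h(g_n)=h(g_{n+1})$ for some $n$, and then $g_{n+1}\in W_\chi g_n$. We take $g=g_n$.

Let $\mathcal S=\{gy\s g\i;\,y\le x\}\cap W_\chi\th$. This set contains $\th'$, and its elements act on $V/\Phi_\nu^\perp$.

(b) The elements of $\mathcal S$ have a common fixed point $z$ in $V/\Phi_\nu^\perp$.

Let $\pi$ be a product of $n$ elements of $\mathcal S$. Then $\pi\in W_\chi\th^n$. So some power $\pi^k$ is the translation by $kn\nu+\eta$, with $\eta$ in the span of the coroots of $\Phi_\nu$. Applying (F3) to the powers of $\pi^k$ gives $\|kn\nu+\eta\|\le kn\|\nu\|$. By \eqref{norm}, $\eta=0$. Hence $\pi$ has finite order on $V/\Phi_\nu^\perp$. The semigroup of transformations generated by $\mathcal S$ is therefore a group without nontrivial translations. It embeds in a finite group of linear maps, so it is finite and fixes a point.

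Write $(g\star x)x\i=t^{-\mu''}(g\star x)$, with $\mu''\in W_0\mu$. Let $\a$ be a root with $\<\mu'',\a\>>0$. Exactly $\<\mu'',\a\>$ affine roots $a$ with vector part $\a$ satisfy the hypothesis of Lemma \ref{fold}\,(2). The lemma gives $\<\nu,\a\>\ge0$. So $\nu$ and $\mu''$ lie in a common closed Weyl chamber, and there is $u\in W_0$ with $\nu=u\nu_b$ and $\mu''=u\mu$.

If moreover $\a\in\Phi_\nu$, the lemma gives $s_a\th'\in\mathcal S$ for each of these $a$. By (b), $a(z)=0$. There is only one affine root with vector part $\a$ that can vanish at $z$. Hence $\<\mu'',\a\>=1$ and $\<z,\a\>\in\BZ$. This proves the last assertion.

Let $\Psi_1$ be an irreducible component of $\Phi_\nu$ on which $\mu''$ does not vanish. The roots of $\Psi_1$ that are positive on $\mu''$ generate its root lattice. To see this, choose simple roots for which $\mu''$ is dominant, and take the sums along paths in the Dynkin diagram starting at a simple root positive on $\mu''$. So $z$ is special for $\Psi_1$. Since $\th'$ fixes $z$, it is special for every component in the $\bar\th$-orbit of $\Psi_1$. By \S\ref{Jb}, the corresponding factor of $\BJ_b^\ad$ is quasi-split.
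\end{proof}

The last assertion shows that the hypothesis on $\mu$ in Theorem \ref{exist} cannot be dropped.

\section{Density}\label{sec-density}

\subsection{} We return to the Shimura variety.

\begin{proposition}\label{geom}
Let $x=t^{\mu'}\in{}^K\tW$ with $\mu'\in W_0\mu$.

(1) The class $b_x$ is generic at level $K$.

(2) If (C) holds, then $S_{K,b_x}\cap EKOR_{K,x}$ is dense in $EKOR_{K,x}$. Consequently, every class generic at level $K$ is of this form.
\end{proposition}

\begin{proof}
(1) The set $S_{K,b_x}\cap EKOR_{K,x}$ is nonempty. It is the intersection of the open sets $EKOR_{K,x}$ and $\bigcup_{b\ge b_x}S_{K,b}$.

(2) The map $EKOR_{I,x}\to EKOR_{K,x}$ is surjective and preserves Newton classes. So we may assume that $K=I$. Let $Z$ be an irreducible component of the closure $Y$ of $EKOR_{I,x}$. By the local model axiom, $Y$ is smooth over the quotient stack of the Schubert variety of $x$ by the Iwahori group scheme. Schubert varieties are geometrically unibranch, because their Demazure resolutions have connected fibers. So the irreducible components of $Y$ are disjoint, and $Z$ is open in $Y$.

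The image of $Z$ in the quotient stack is therefore open. By (C) it contains the closed orbit, so it contains every orbit. Thus $Z$ meets $EKOR_{I,w}$, where $w\le x$ is straight of class $b_x$. By (F1), $Z$ contains a point of class $b_x$. The class of the generic point of $Z$ is then at least $b_x$. It belongs to $B(G)_x$, so it equals $b_x$.

The last assertion holds because the union of the maximal EKOR strata is dense.
\end{proof}

Theorem \ref{A} follows from this proposition and Theorems \ref{exist} and \ref{converse}.

\begin{proof}[Proof of Theorem \ref{B}\,(1)]
A dense set meets each maximal EKOR stratum, since these strata are open. Conversely, suppose that $Sh_K^U$ meets the maximal stratum $EKOR_{K,x}$. As $U$ is an upper set, $b_x\in U$. By Proposition \ref{geom}\,(2), $Sh_K^U$ contains a dense subset of this stratum. If this holds for all maximal strata, then $Sh_K^U$ is dense.
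\end{proof}

\subsection{} Assume the hypotheses of Theorem \ref{B}\,(2) on $G$ and $\mu$. We choose the origin to be fixed by $\s$, so that $\s=\s_0$. Let $\mu_1\in P^\vee$ be the dominant minuscule coweight that has the same stabilizer in $W_0$ as $\mu$. Then $\mu_2=\mu-\mu_1$ is dominant and is fixed by this stabilizer. If $G$ is unramified, then $\mu_2=0$.

Let $\Lambda$ be the set of dominant elements of $(\mu_1+Q^\vee)^\diamond$. It contains $\mu_1^\diamond$. In the basis of simple coroots, its elements have nonnegative coordinates lying in a discrete set. It is closed under coordinatewise minima, because $(Q^\vee)^\diamond$ has one basis vector $(\a^\vee)^\diamond$ for each orbit in $\Delta$, and the off-diagonal Cartan integers are nonpositive. So $\Lambda$ has a least element $\l_\flat$. Put
\[ \nu_\flat=\l_\flat+\mu_2^\diamond.\]

\begin{theorem}\label{least}
The set $\{b_{t^{\mu'}};\,\mu'\in W_0\mu\}$ has a least element $b_\flat$, and its Newton point is $\nu_\flat$.
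\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{exist}, there is a dominant $\l_1\in\mu_1+Q^\vee+(1-\s_0)P^\vee$ with $\l_1^\diamond=\l_\flat$. Proposition \ref{construct} applies to $\l=\l_1+\mu_2$. So $\nu_\flat$ is the Newton point of some $b_{t^{\mu'}}$.

Now let $x=t^{u\mu}$ with $u\in W_0$. Put $x_j=t^{u\mu_j}\in\hW$. We have $x=x_1x_2$ and $\ell(x)=\ell(x_1)+\ell(x_2)$, and we use the concatenated reduced expression. Take $\chi=2\rho$, and let $g\in\hW$ have linear part in $W_0\s_0^n$. By Lemma \ref{fold}\,(2), the linear part of $g\star x_1$ sends $u\mu_1$ to a dominant vector, which must be $\s_0^n\mu_1$. It therefore sends $u\mu_2$ to the dominant vector $\s_0^n\mu_2$. So no folding occurs along $x_2$, and
\begin{equation}\label{shift}
g\star x=t^{\s_0^n\mu_2}(g\star x_1).
\end{equation}

Every $\s_0$-invariant vector is conjugate to a dominant one under $W_0^{\s_0}$. Choose $g_0\in W_0^{\s_0}$ such that $\xi=(g_0u\mu_1)^\diamond$ is dominant. Then $\xi\in\Lambda$. Let $g_n$ be the sequence of Lemma \ref{limit}. By \eqref{shift}, Lemma \ref{fold}\,(1) and induction,
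\[ t^{\mu_2+\s_0\mu_2+\dots+\s_0^{n-1}\mu_2}\,g_0(x_1\s_0)^n\preceq g_n.\]
Evaluating at $e$ and dividing by $n$, we obtain $\nu_{b_x}\ge\mu_2^\diamond+\xi\ge\nu_\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\,(2)]
By Proposition \ref{geom}\,(1), $b_\flat$ is generic at Iwahori level. So $b_\flat\in U$ whenever $Sh_I^U$ is dense. Conversely, if $b_\flat\in U$, then $U$ contains every $b_{t^{\mu'}}$. By Proposition \ref{geom}\,(2), $Sh_K^U$ is dense for all $K$.
\end{proof}

\subsection{} In the following examples, $G^\ad=\Res_{F/\BQ_p}H$ with $H$ split. Let $f$ be the residue degree of $F$. Then $V$ is a product of $f$ copies of the coweight space of $H$, permuted cyclically by $\s$. We record a $\s$-invariant vector by the sum of its $f$ components.

\begin{example}
Consider the Hilbert--Siegel case. Here $H=PGSp_{2g}$ and $\mu=(r\o_g^\vee,\dots,r\o_g^\vee)$, where $r$ is the ramification index of $F$. The least dominant coweight congruent to $f\o_g^\vee$ modulo coroots is $0$ for even $f$, and $\o_g^\vee$ for odd $f$. So
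\[ \mu^\diamond=rf\,\o_g^\vee,\qquad \nu_\flat=(rf-2\lfloor f/2\rfloor)\,\o_g^\vee.\]
This gives the slopes stated in the introduction. The class $b_\flat$ is ordinary exactly when $f=1$, in agreement with \cite{Ha}. It is supersingular exactly when $r=1$ and $f$ is even.
\end{example}

\begin{example}
Let $F$ be unramified, $H=PGL_n$ and $\mu=(\o_{k_1}^\vee,\dots,\o_{k_f}^\vee)$. We use the coordinates of $GL_n$. The group $\BJ_b$ is quasi-split exactly when $\nu_b\in\BZ^n$. So every dominant $\nu\in\BZ^n$ with $\nu\le\sum_j\o_{k_j}^\vee$ is the generic Newton point of an irreducible component of $Sh_I$. If $\sum_jk_j=qn+m$ with $0\le m<n$, then $\nu_\flat$ has $m$ entries equal to $q+1$ and $n-m$ entries equal to $q$.
\end{example}

\begin{example}\label{gap}
In the last example, take $n=3$ and $k_1=\dots=k_f=1$, with $f\ge2$. Let $\nu_b=(f-1,\frac12,\frac12)$. Then $\BJ_b^\ad$ comes from a quaternion division algebra, and $\mu$ is central on it. Write $\mu'\in W_0\mu$ as an $f$-tuple of standard basis vectors of $\BZ^3$, and put $x=t^{\mu'}$.

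Let $f=2$. The Newton point of $[x]$ is $(2,0,0)$ or $(1,1,0)$. By Proposition \ref{constant}, the last entry of $\nu_{b_x}$ is $0$ as well. So $b$ is none of the classes $b_x$.

Let $f=3$, and consider the six tuples $\mu'$ with distinct entries. For these, $[x]$ is basic. The only classes of type $\Delta$ are $b$ and the basic class, so $b_x$ is one of the two. Suppose that $b_x$ is basic, and write $x\in W_a\t$ with $\ell(\t)=0$. By step (b) in the proof of Theorem \ref{converse}, the simple reflections occurring in $x$ and their conjugates under powers of $\t\s$ generate a finite group. So $x\s$ fixes the barycenter $(v_1,v_2,v_3)$ of a face of $\fa$.

The $v_j$ lie in an equilateral triangle. Their cyclic differences are the entries of $\mu'$, whose length is that of a side. Hence the $v_j$ are vertices. From each vertex exactly one edge vector lies in $W_0\o_1^\vee$, so $v_1$ determines $\mu'$. Thus $b_x$ is basic for at most three of the six tuples, and $b$ is generic at Iwahori level.
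\end{example}

\end{document}
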